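# A short proof of the variance inequality for hyperplane projections of the cube and the cross-polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez and Bastero proved the variance conjecture for hyperplane projections of the cube and the cross-polytope. For the cube they also proved square negative correlation in every orthonormal basis, and hence the conjecture for all linear images. We give a short elementary proof of all these statements, with explicit constants. It covers all linear images for the cross-polytope too. The proof uses neither log-concavity, nor Khintchine's inequality, nor any estimate for the volume of a projection.

## 1. Introduction

For a centered random vector $W$, let $\Sigma_W=\mathbb E\,WW^{\mathsf T}$, and let $\lambda_W^2$ be the largest eigenvalue of $\Sigma_W$. The variance inequality with constant $C$ is
$$
\operatorname{Var}|W|^2\le C\,\lambda_W^2\,\mathbb E|W|^2. \tag{1}
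$$
Since $\operatorname{tr}(\Sigma_W^2)\le\lambda_W^2\operatorname{tr}\Sigma_W=\lambda_W^2\,\mathbb E|W|^2$, it suffices to bound the variance by $C\operatorname{tr}(\Sigma_W^2)$.

Throughout, $n\ge2$, $\theta\in\mathbb R^n$ is a unit vector, and $P$ is the orthogonal projection onto $H=\theta^\perp$. We write $B_p^n$ for the unit ball of $\ell_p^n$.

**Theorem.** *Let $T:H\to\mathbb R^m$ be any linear map.*

**(a)** *If $X$ is uniform on $PB_\infty^n$, then for all orthogonal $u,v\in H$,*
$$
\mathbb E\langle X,u\rangle^2\langle X,v\rangle^2\le \mathbb E\langle X,u\rangle^2\;\mathbb E\langle X,v\rangle^2 .
$$

**(b)** *If $X$ is uniform on $PB_\infty^n$, then $\operatorname{Var}|TX|^2\le 2\operatorname{tr}(\Sigma_{TX}^2)$.*

**(c)** *If $X$ is uniform on $PB_1^n$, then $\operatorname{Var}|TX|^2\le 43\operatorname{tr}(\Sigma_{TX}^2)$.*

*In particular, $TX$ satisfies (1) with $C=2$ for the cube and $C=43$ for the cross-polytope.*

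### Previous results

Alonso-Gutiérrez and Bastero [1] proved (a). They also proved (1), with an unspecified absolute constant, for all linear images of $PB_\infty^n$ and for $PB_1^n$ itself.

For the cube, they compute integrals over facets and then apply Borell's lemma. For the cross-polytope, they expand $\mathbb E|X|^4$ and $(\mathbb E|X|^2)^2$, cancel the leading terms, and control the rest by Khintchine's inequality. They bound the right side of (1) from below by showing that hyperplane projections of symmetric isotropic bodies are almost isotropic. That step uses Hensley's theorem, the Rogers–Shephard inequality, Steiner symmetrization and bounds on isotropic constants.

Three later papers treat related families:

- Hyperplane projections of $B_p^n$ satisfy (1) with a constant depending on $p$ [2]. The proof uses the same almost-isotropy result.
- Projections of the cube of codimension at most $\sqrt n$ satisfy (1) [3]. The proof uses the Poincaré inequality on the faces and does not give (a).
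- For the diagonal direction $\theta$ and large $n$, the body $PB_p^n$ has square negative correlation in every orthonormal basis. Its linear images therefore satisfy (1) [4].

The variance conjecture is now a theorem for all isotropic log-concave vectors, by Klartag and Lehec [7]. Chen and Klartag [6] obtained the sharp constant using moment measures and the Monge–Ampère equation. Letwin's inequality for quadratic forms [9] gives $\operatorname{Var}|W|^2\le8\operatorname{tr}(\Sigma_W^2)$ for every centered log-concave $W$. A proof of the stronger Kannan–Lovász–Simonovits conjecture is presented in [5].

Thus (c) is known, with a better constant, by much deeper methods. These general results do not give (a), whose analogue fails for $B_1^n$ when $n$ is large [4]. Nor do they give the constant in (b). We use none of them.

### What is new

The main contribution is the proof. For the cross-polytope, two observations replace the estimates of [1].

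1. The natural lift of $X$ to the boundary has, after scaling, covariance equal to the identity plus a positive semidefinite matrix. This one line replaces the almost-isotropy result and everything it depends on.
2. The signs of the lift are dependent, but the triangle inequality alone gives a Poincaré-type inequality for homogeneous multilinear polynomials in them. This replaces Khintchine's inequality and the asymptotic cancellation, and it handles every $T$ at once.

For the cube, we condense the computation of [1] into one use of the classical fourth-moment identity. We do not assume $u\perp v$, so a single inequality gives both (a) and (b). This removes Borell's lemma and gives the optimal constant $2$.

As in [1], we start from Cauchy's projection formula and use the moments of a simplex. The fourth-moment identity is used for identically distributed variables in [4]. The triangle inequality over neighbouring sign vectors is borrowed from Latała and Oleszkiewicz's proof of the sharp Khintchine–Kahane inequality [8].

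## 2. Lifting to the boundary

Let $K$ be a dilate of the cube or of the cross-polytope. The theorem is homogeneous, so we may choose the dilation freely.

Choose a facet of $K$ with probability proportional to $|\langle\nu,\theta\rangle|$, where $\nu$ is its unit normal. Let $Y$ be a uniform point of that facet. Then
$$
X=PY\quad\text{is uniform on }PK .
$$
This is Cauchy's formula. Indeed, all facets have the same area, $P$ multiplies area on a facet by $|\langle\nu,\theta\rangle|$, and the projected facets cover almost every point of $PK$ exactly twice.

## 3. The cube: proof of (a) and (b)

Let $\xi$ have independent, bounded, symmetric coordinates. For $U=\langle\xi,u\rangle$ and $V=\langle\xi,v\rangle$,
$$
\mathbb E\,U^2V^2=\mathbb EU^2\,\mathbb EV^2+2(\mathbb E\,UV)^2+\sum_k\kappa_k\,u_k^2v_k^2,
\qquad \kappa_k=\mathbb E\xi_k^4-3(\mathbb E\xi_k^2)^2. \tag{2}
$$
To see this, expand the left side. Only quadruples of indices that are equal in pairs survive. The three pairings give the first two terms, and the last sum corrects the weight of the quadruples $(k,k,k,k)$.

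Take $K=[-\sqrt3,\sqrt3]^n$, and let $J$ be the index of the coordinate that is constant on the chosen facet. Given $J=j$, the coordinates of $Y$ are independent and symmetric:

- $Y_j=\pm\sqrt3$ has variance $3$ and $\kappa_j=-18$.
- Every other $Y_k$ is uniform on $[-\sqrt3,\sqrt3]$, with variance $1$ and $\kappa_k=-6/5$.

Fix any $u,v\in H$. Put $U=\langle X,u\rangle=\langle Y,u\rangle$, $V=\langle X,v\rangle=\langle Y,v\rangle$ and $c=\langle u,v\rangle$. Then
$$
\mathbb E[UV\mid J]=c+2u_Jv_J,
$$
and (2) gives
$$
\mathbb E[U^2V^2\mid J]\le(|u|^2+2u_J^2)(|v|^2+2v_J^2)+2(c+2u_Jv_J)^2-18\,u_J^2v_J^2 .
$$
The total coefficient of $u_J^2v_J^2$ is $4+8-18<0$. Drop that term and average over $J$:
$$
\mathbb E\,U^2V^2\le\Big(|u|^2|v|^2+2|u|^2\,\mathbb Ev_J^2+2|v|^2\,\mathbb Eu_J^2\Big)+2c^2+8c\,\mathbb E\,u_Jv_J .
$$
The expression in parentheses is at most $(|u|^2+2\mathbb Eu_J^2)(|v|^2+2\mathbb Ev_J^2)=\mathbb EU^2\,\mathbb EV^2$. Hence
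$$
\operatorname{Cov}(U^2,V^2)\le 2c^2+8c\,\mathbb E\,u_Jv_J\le2\,(c+2\,\mathbb E\,u_Jv_J)^2=2\,(\mathbb E\,UV)^2 . \tag{3}
$$

When $c=0$, the first inequality in (3) is (a).

For (b), each coordinate of $W=TX$ has the form $\langle X,u\rangle$ with $u\in H$. So (3) gives
$$
\operatorname{Var}|W|^2=\sum_{k,l}\operatorname{Cov}(W_k^2,W_l^2)\le2\sum_{k,l}(\mathbb E\,W_kW_l)^2=2\operatorname{tr}(\Sigma_W^2). \qquad\blacksquare
$$

## 4. The cross-polytope: proof of (c)

Take $K=sB_1^n$ with $s^2=n(n+1)$. Its facets have unit normals $x/\sqrt n$, where $x\in\{-1,1\}^n$. Therefore
$$
Y=(\varepsilon_1R_1,\dots,\varepsilon_nR_n),
$$
where $R$ is uniform on the simplex $\{r:\ r_i\ge0,\ \sum_i r_i=s\}$, and $\varepsilon$ is a sign vector independent of $R$. The law $w(x)=\mathbb P(\varepsilon=x)$ is proportional to $|\langle x,\theta\rangle|$.

Below, sums over $i\ne j$ run over ordered pairs.

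**Lemma.** *For every real symmetric matrix $(b_{ij})$,*
$$
\mathbb E\Big(\sum_{i\ne j}b_{ij}\varepsilon_i\varepsilon_j\Big)^2\le\frac{16}3\sum_{i\ne j}b_{ij}^2 .
$$

*Proof.* For $x\in\{-1,1\}^n$, let $x^i$ be $x$ with its $i$-th sign flipped. Since $\sum_ix^i=(n-2)x$, the triangle inequality gives
$$
(n-2)\,w(x)\le\sum_iw(x^i).
$$
For any function $f$, multiply by $f(x)^2$, sum over $x$, and substitute $x\mapsto x^i$ in the $i$-th term. This gives
$$
(n-2)\,\mathbb Ef(\varepsilon)^2\le\mathbb E\sum_if(\varepsilon^i)^2 .
$$

Now let $f$ be a multilinear polynomial, homogeneous of degree $k$. Then $f(x^i)=f(x)-2x_i\partial_if(x)$ and $\sum_ix_i\partial_if=kf$. Hence
$$
\sum_if(x^i)^2=(n-4k)f(x)^2+4|\nabla f(x)|^2 .
$$
The dimension cancels between the last two displays, leaving
$$
(2k-1)\,\mathbb Ef(\varepsilon)^2\le2\,\mathbb E|\nabla f(\varepsilon)|^2. \tag{4}
$$

For $k=1$, (4) says that $\mathbb E\langle a,\varepsilon\rangle^2\le2|a|^2$ for every $a\in\mathbb R^n$. Apply (4) with $k=2$ to $f(x)=\sum_{i\ne j}b_{ij}x_ix_j$, and then with $k=1$ to each $\partial_if(x)=2\sum_{j:\,j\ne i}b_{ij}x_j$. We obtain
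$$
\mathbb Ef(\varepsilon)^2\le\frac23\sum_i\mathbb E\big(\partial_if(\varepsilon)\big)^2\le\frac23\cdot 8\sum_{i\ne j}b_{ij}^2. \qquad\square
$$

**Moments of the simplex.** For $i\ne j$ and integers $p,q\ge0$, Dirichlet's integral is
$$
\mathbb E\,R_i^pR_j^q=s^{p+q}\,\frac{p!\,q!\,(n-1)!}{(n+p+q-1)!}.
$$
With $s^2=n(n+1)$, it gives
$$
\mathbb ER_i^2=2,\qquad\mathbb ER_iR_j=1,\qquad\mathbb ER_i^4\le24,\qquad\mathbb ER_i^2R_j^2\le4. \tag{5}
$$

Put $M=TP$ and $A=M^{\mathsf T}M=(a_{ij})$, so that $TX=MY$.

**The covariance.** By the first two identities in (5),
$$
\mathbb E\,YY^{\mathsf T}=\mathrm{Id}+\mathbb E\,\varepsilon\varepsilon^{\mathsf T}\succeq\mathrm{Id}.
$$
Thus $\Sigma_{TX}\succeq MM^{\mathsf T}\succeq0$. Comparing eigenvalues,
$$
\operatorname{tr}(\Sigma_{TX}^2)\ge\operatorname{tr}\big((MM^{\mathsf T})^2\big)=\operatorname{tr}(A^2)=\sum_{i,j}a_{ij}^2. \tag{6}
$$

**The variance.** Write $|TX|^2=D+F$, where
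$$
D=\sum_ia_{ii}R_i^2,\qquad F=\sum_{i\ne j}a_{ij}R_iR_j\,\varepsilon_i\varepsilon_j .
$$
By (5), the variables $R_i^2$ have variance at most $20$ and nonpositive pairwise covariances. Since $a_{ii}\ge0$,
$$
\operatorname{Var}D\le20\sum_ia_{ii}^2 .
$$
The lemma, applied conditionally on $R$ with $b_{ij}=a_{ij}R_iR_j$, gives
$$
\mathbb EF^2\le\frac{16}3\sum_{i\ne j}a_{ij}^2\,\mathbb ER_i^2R_j^2\le\frac{64}3\sum_{i\ne j}a_{ij}^2 .
$$
Combining these two bounds with (6),
$$
\operatorname{Var}|TX|^2\le2\operatorname{Var}D+2\,\mathbb EF^2\le43\sum_{i,j}a_{ij}^2\le43\operatorname{tr}(\Sigma_{TX}^2). \qquad\blacksquare
$$

## 5. Optimality of the constant for the cube

Take $\theta=e_n$, let $X$ be uniform on $[-\sqrt3,\sqrt3]^{n-1}$, and set $W=(X_1+\dots+X_{n-1})/\sqrt{n-1}$. Then $\mathbb EW^2=1$, and (2) gives
$$
\operatorname{Var}W^2=2-\frac{6}{5(n-1)} .
$$
So no dimension-free constant smaller than $2$ works for all linear images of $PB_\infty^n$, either in (b) or in (1).
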